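# Multiple Descent in Fully Trained Two-Layer Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Double descent is observed in neural networks whose weights are all trained, but its mathematical theory mostly concerns models with fixed features. We prove double and multiple descent in the width for two-layer networks with both layers trained to a global minimum of the regularized square loss. The activation is any non-affine Lipschitz function, and for ReLU the regularizer is ordinary weight decay. We consider $n$ Gaussian inputs in dimension $d$, with $d\ll n\ll d^{3/2}/\sqrt{\log d}$.

We identify a critical regularization level, determined by the ground state energy of a spherical spin glass. At or above this level, the prediction error vanishes at every width large enough to represent the target. Below it, if a fixed fraction of the labels is noisy and the rest are clean, the mean absolute prediction error at width $m$ is of order $\min\{\sqrt{md/n},\sqrt{n/(md)}\}$. Gaussian noise also gives double descent, with a weaker upper bound on the second descent. The lower bound applies to any training algorithm that reaches a sufficiently low objective value. Finally, we show that trained networks with $K$ components can exhibit $(K+1)$-fold descent for every $K$.

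## 1 Introduction

When a neural network is trained on noisy labels, its test error need not be monotone in its width. The error first falls, then rises as the network starts to fit the noise, and falls again once the parameters far outnumber the samples. Belkin et al. (2019) named this behavior *double descent*, and Nakkiran et al. (2020) documented it in modern architectures trained on partly corrupted labels.

The phenomenon is well understood for predictors that are linear in their trainable parameters. Hastie et al. (2022) treated linear regression, Mei and Montanari (2022) treated random feature models, and Hu et al. (2024) extended the latter analysis to polynomial scalings. Meng, Yao and Cao (2022) combined $K$ types of random features. They computed the limiting risk, established triple descent for $K=2$, and observed $(K+1)$-fold descent numerically for $K=3,4$. They named the extension to deep learning as a future direction.

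In all these models the first layer is frozen. Once it is trained, the features depend on the noise and the optimization is non-convex, so the resolvent calculations no longer apply. This paper treats that case. We prove the following statement.

> *In a fully trained two-layer network, fitting label noise creates a peak in the test error when the number of parameters is comparable to the sample size. A network with $K$ components can have $K$ such peaks.*

Our contributions are as follows.

1. We bound the prediction error of the global minimizer from above and below as a function of the width. For partly corrupted labels, the bounds match up to constants on both sides of the peak.
2. We find the exact regularization level at which the peak disappears.
3. We prove that the peak cannot be avoided by changing the optimizer. Every network whose regularized loss is a fixed amount below the noise variance has error at least of order $\sqrt{n/(md)}$.
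4. We prove $(K+1)$-fold descent for trained networks with $K$ components, for every $K$ and any non-affine Lipschitz activations.

The proofs rest on three results. The first gives the exact weight norm needed to fit noise, through a comparison with a spherical spin glass. The second is a transport argument: a narrow network that fits noise with a small norm must also be large on fresh inputs, whatever cancellations occur among its neurons. The third shows that a network that fits noise with a nearly optimal norm is small on fresh inputs.

Section 2 defines the model, Section 3 states the error bounds, and Section 4 derives double descent. Section 5 treats several components and Section 6 concludes. All proofs are in the appendix.

### 1.1 Additional related works

The closest rigorous results concern norm-regularized networks. Wang and Lin (2021) obtained risk upper bounds with a double descent shape. Their estimation term increases with the width and then stays constant. Yu (2025) gave upper and lower bounds for a path-regularized estimator and attributed the resulting peak to shrinkage rather than overfitting. In our setting, one regularization level is used at all widths, and both the ascent and the second descent come from the fitted noise.

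Benign overfitting of trained networks was proved in high-dimensional classification problems by Frei et al. (2022), Cao et al. (2022) and Kornowski et al. (2023). Erba et al. (2025) derived sharp asymptotics for quadratic networks that are wide enough for the problem to be convex. Nakkiran et al. (2021) showed that tuning the regularization can remove double descent in linear models.

Montanari and Urbani (2025) studied our architecture with $n/d$ large and $md\asymp n$, using dynamical mean field theory. Their predictions for gradient flow contain an excess error of order $(\sum_j|a_j|)^2/m$, which agrees with our Proposition A.3. Methods from physics were also applied to related questions by Martin et al. (2026) and Kim (2026).

Several ideas in our proofs come from earlier work:

- Montanari and Zhou (2022) bounded the Kullback–Leibler and Wasserstein distances of data-dependent projections of a Gaussian sample from the Gaussian law.
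- Subag (2018) used many orthogonal replicas to gain concentration.
- Chatterjee (2014) studied near-maximizers of Gaussian fields by perturbing the disorder.
- Koehler et al. (2021) derived benign overfitting in linear regression from norm bounds with exact constants.

The two spin glass results that we use, due to Chen and Sen (2017) and Huang and Sellke (2023), are stated in Appendix C.

### 1.2 Notations

We write $|v|$ for the Euclidean norm. For $u,v\in\mathbb R^n$, let $P_nu=n^{-1}\sum_iu_i$, $\langle u,v\rangle_n=n^{-1}\sum_iu_iv_i$ and $\|u\|_n^2=\langle u,u\rangle_n$. In these expressions a function stands for its vector of values at the training inputs. The norms $\|g\|_1$ and $\|g\|_2$ are population norms, and $\gamma_k$ is the standard Gaussian measure on $\mathbb R^k$. A *$k$-frame* is a $k\times d$ matrix with orthonormal rows.

All limits are taken as $d\to\infty$. "With high probability" (w.h.p.) means with probability tending to one, and $o(1)$ denotes a term that tends to zero in probability. The positive constants $c,C$ do not depend on $n$, $d$ or the width, and may change from line to line.

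## 2 The fully trained two-layer network

A network of width $m$ with activation $\sigma$ is a function

$$f(x)=\sum_{j=1}^m a_j\,\sigma(\langle w_j,x\rangle),\qquad a_j\in\mathbb R,\quad w_j\in\mathbb S^{d-1}.$$

Both the $a_j$ and the $w_j$ are trained, so there are $md$ free parameters. We set

$$\psi=\frac nd,\qquad \alpha=\frac{md}{n}=\frac m\psi,\qquad \nu(f)=\frac1{\sqrt\psi}\sum_{j=1}^m|a_j|.$$

**Definition 2.1 (Data generation model).** The training pairs $(x_i,y_i)$, $i\le n$, are independent, with $x_i\sim\gamma_d$ and $y_i=f_*(x_i)+\varepsilon_i$. The noise is independent of the input. Its law is fixed, with mean zero, variance $\tau^2>0$ and a finite fourth moment.

We write $X$ for the $n\times d$ input matrix and $\varepsilon$ for the noise vector. For a fixed $\lambda>0$, let $\hat f_m$ be any minimizer, over networks of width $m$, of

$$L(f)=\|y-f\|_n^2+\lambda\,\nu(f).\tag{2.1}$$

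Our results also hold for any network whose objective is within $o(1)$ of the minimum. For ReLU, (2.1) is equivalent to training unconstrained weights with the weight decay penalty $\frac{\lambda}{2}\sqrt{d/n}\sum_j(a_j^2+|w_j|^2)$ (Neyshabur et al., 2015).

We measure the prediction error by

$$\mathcal R(f)=\mathbb E_{x\sim\gamma_d}|f(x)-f_*(x)|.$$

Remark 3.6 gives the consequences for the squared error.

## 3 Prediction errors of trained networks

**Assumption 3.1.** The activation $\sigma$ is Lipschitz and not affine.

**Assumption 3.2.** We have $\psi\to\infty$ and $\psi^2\log d=o(d)$. Moreover, there are deterministic networks $f_0$ of width $m_0=o(\psi)$ with $\nu(f_0)\to0$ and $\|f_*-f_0\|_2\to0$.

The second condition covers teacher networks of bounded width and bounded weights. By sampling (Barron, 1993), it also covers every target $\int\sigma(\langle w,x\rangle)\,\mu(\mathrm dw)$ with $\mu$ of bounded total variation. For ReLU this includes affine targets with bounded intercept and slope, as in Meng, Yao and Cao (2022).

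**Definition 3.3 (Ground state energy).** Let $\sigma=\sum_{\ell\ge0}c_\ell h_\ell$ be the expansion in orthonormal Hermite polynomials, and put

$$\bar\sigma(t)=\sigma(t)-c_0-c_1t,\qquad \xi(t)=\sum_{\ell\ge2}c_\ell^2t^\ell.$$

Let $G$ be the centered Gaussian field on $\mathbb S^{d-1}$ with covariance $\xi(\langle w,w'\rangle)$. Define

$$E_\sigma=\lim_{d\to\infty}\frac1{\sqrt d}\,\mathbb E\max_wG(w),\qquad \lambda_c=2\tau E_\sigma.$$

The field $G$ is a spherical mixed $p$-spin Hamiltonian. Lemma C.1 shows that the limit exists and is positive.

**Theorem 3.4.** Suppose Assumptions 3.1 and 3.2 hold, and let $m=m(d)\ge m_0$ be any sequence of widths. If $\lambda\ge\lambda_c$, then $\mathcal R(\hat f_m)=o(1)$. If $0<\lambda<\lambda_c$, there are constants $c,C>0$, depending only on $\sigma$, $\lambda$ and the noise law, with the following properties.

1. We have
$$c\min\{\alpha^{1/2},\alpha^{-1/2}\}-o(1)\le\mathcal R(\hat f_m)\le C\alpha^{1/2}+o(1).$$
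2. For every fixed $\eta\ge0$ with $\mathbb P(|\varepsilon_1|\le\eta)>0$,
$$\mathcal R(\hat f_m)\le C\Big(\eta+\frac1{\sqrt{\alpha\,\mathbb P(|\varepsilon_1|\le\eta)}}\Big)+o(1).$$
3. The training error satisfies
$$\Big|\,\|y-\hat f_m\|_n^2-\tau^2(\lambda/\lambda_c)^2\Big|\le C\alpha^{-1/2}+o(1).$$

The lower bound is a consequence of the next theorem, which makes no reference to how the network was found.

**Theorem 3.5.** Suppose Assumptions 3.1 and 3.2 hold, and fix $\lambda>0$. There is $c>0$ such that the following holds w.h.p. for any fixed $\alpha,\beta>0$. Every network $f$ of width at most $\alpha\psi$ with $L(f)\le\tau^2-\beta$ satisfies

$$\mathbb P_x\big(|f(x)-f_*(x)|\ge c\beta/\sqrt\alpha\,\big)\ge c.$$

Both theorems are proved in Appendix A.

**Remark 3.6.** The truncated squared risk $\mathbb E_x\min\{(\hat f_m-f_*)^2,\tau^2\}$ is at most $\tau\mathcal R(\hat f_m)$. For $\lambda<\lambda_c$ and fixed $\alpha$, it is w.h.p. at least $c\min\{\alpha,1/\alpha\}$, by Theorem 3.5 and (A.6) below. It therefore has the same peak and the same two valleys. The lower bound also applies to the untruncated squared risk.

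## 4 The phenomenon of double descent in trained networks

We first describe the mechanism informally. By choosing among exponentially many directions, one neuron can reach an empirical correlation of about $\tau E_\sigma/\sqrt\psi$ with the noise. Fitting a constant share of the noise therefore takes a total output weight of order $\sqrt\psi$. This is worth its penalty exactly when $\lambda<2\tau E_\sigma$. There are two extreme cases.

- **Case 1 (narrow network, $\alpha\ll1$).** Each neuron receives a weight of order $\psi^{-1/2}$. On a fresh input the $m$ contributions add incoherently, to a size $\sqrt{m/\psi}=\sqrt\alpha$.
- **Case 2 (wide network, $\alpha\gg1$).** The total weight saturates at order $\sqrt\psi$, so each neuron receives about $\sqrt\psi/m$. The contributions add coherently on the training inputs. On a fresh input they have size $\sqrt{\psi/m}=1/\sqrt\alpha$.

### 4.1 Double descent: theoretical results

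**Corollary 4.1.** In the setting of Theorem 3.4, let $0<\lambda<\lambda_c$.

1. If $\mathbb P(\varepsilon_1=0)>0$, then
$$c\min\Big\{\sqrt{\tfrac{md}{n}},\sqrt{\tfrac{n}{md}}\Big\}-o(1)\ \le\ \mathcal R(\hat f_m)\ \le\ C\min\Big\{\sqrt{\tfrac{md}{n}},\sqrt{\tfrac{n}{md}}\Big\}+o(1).$$
2. For Gaussian noise, the same lower bound holds, and $\mathcal R(\hat f_m)\le C\min\{\alpha^{1/2},\alpha^{-1/3}\}+o(1)$.
3. Suppose that $0$ lies in the support of the noise. Then $\mathcal R(\hat f_m)=o(1)$ when $\alpha\to0$ or $\alpha\to\infty$. When $\alpha$ has a limit in $(0,\infty)$, the error is w.h.p. bounded away from zero.

*Proof.* Pass to a subsequence on which $\alpha$ converges in $[0,\infty]$, and apply Theorem 3.4. For the first claim take $\eta=0$. For the second take $\eta=(\lim\alpha)^{-1/3}$ when the limit lies in $[1,\infty)$. When $\alpha\to\infty$, let $\eta$ be arbitrarily small. The remaining cases follow from part 1 of the theorem. ∎

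At width zero the error is $\|f_*\|_1$. If this is bounded away from zero, Corollary 4.1 gives the complete double descent shape. The error falls to zero as the target is learned, rises to a peak at $md\asymp n$, and falls to zero again.

### 4.2 Impact of regularization

The two valleys are of different kinds. In the first, the network does not fit the noise. In the second, its training error is $\tau^2(\lambda/\lambda_c)^2$ in the limit, so for small $\lambda$ it nearly interpolates the labels and still predicts consistently. The peak exists for every $\lambda<\lambda_c$ and for no $\lambda\ge\lambda_c$.

### 4.3 Further discussion

Our results have four limitations.

- The upper bounds concern global minimizers. We do not show that gradient descent finds them.
- The constants depend on $\lambda$, so exact interpolation is not covered.
- The upper bounds are for the absolute and truncated squared errors. We do not bound the untruncated squared error from above.
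- For Gaussian noise, a gap remains between the exponents $1/2$ and $1/3$ in the second descent.

## 5 The multi-component trained network

Let $\sigma_1,\dots,\sigma_K$ satisfy Assumption 3.1. They need not be distinct. We consider predictors $f=f_1+\dots+f_K$, where $f_k$ has activation $\sigma_k$ and width

$$m_k=\lfloor t\,r^{k-1}\psi\rfloor.$$

Here $r\in(0,1/2]$ fixes the proportions of the components, and $t>0$ is the model size. Let $\hat f_t$ minimize

$$\|y-f\|_n^2+\sum_{k=1}^K\lambda_k\nu(f_k).$$

Equivalently, one may use a single level $\lambda$ and the scaled activations $(\lambda/\lambda_k)\sigma_k$. This is the model of Meng, Yao and Cao (2022) with the features trained and the penalty of (2.1). Their idea of separating the activation scales carries over.

**Theorem 5.1.** Suppose that Assumption 3.2 holds with $f_0$ built from $\sigma_1$, and that $0$ lies in the support of the noise. There exist $\lambda_1,\dots,\lambda_K>0$ and $h>0$ with the following property. For every $h'>0$ and all sufficiently small $r$, there are sizes

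$$0<t_0'<t_1<t_1'<\dots<t_K<t_K',$$

independent of $d$, such that w.h.p. $\mathcal R(\hat f_{t_k})\ge h$ for $1\le k\le K$ and $\mathcal R(\hat f_{t_k'})\le h'$ for $0\le k\le K$.

The proof is in Appendix B. The curve has $K$ peaks of height at least $h$, separated by arbitrarily low valleys. Together with the initial descent from $\|f_*\|_1$, this is at least $(K+1)$-fold descent.

## 6 Conclusion

We have shown that double and multiple descent persist when the features are trained. For partly corrupted labels we determined the error curve up to constants, and we located the regularization level that removes the peak. Natural next questions are the exact limiting curve, the limit $\lambda\to0$, upper bounds for gradient descent, and deeper networks.

## Appendix A. Proofs of Theorems 3.4 and 3.5

The proof has four steps. Step 1 reduces the problem to fitting pure noise. Step 2 gives the norm needed for this fit. Step 3 bounds the population size of a network that fits noise, and Step 4 combines these results. The propositions of Steps 2 and 3 are proved in Appendices C–E.

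We use standard facts on Gaussian and convex concentration, Gaussian comparison, Dudley's bound, symmetrization, contraction and relative entropy. All can be found in Boucheron et al. (2013).

Throughout the appendix, a *network* is a finite sum $g=\sum_ja_j\sigma_{(j)}(\langle w_j,\cdot\rangle)$ with unit vectors $w_j$, where each $\sigma_{(j)}$ is one of $\sigma_1,\dots,\sigma_K$. Networks are added by concatenating their neurons. We write $\bar g$ for the same sum with $\bar\sigma_{(j)}$ in place of $\sigma_{(j)}$, and put

$$Q(g)=\frac1{\sqrt\psi}\sum_jE_{\sigma_{(j)}}|a_j|,\qquad \mathcal G_M=\{g:\nu(g)\le M,\ \|g\|_1\le M\},\qquad \omega(\delta)=\delta\sqrt{\log(e/\delta)}.$$

The noise satisfies, w.h.p.,

$$\|\varepsilon\|_n=\tau+o(1),\qquad P_n\varepsilon^4\le C,\qquad |P_n\varepsilon|\le n^{-1/3}.\tag{A.1}$$

Since $\varepsilon$ is independent of $X$, we may condition on a noise sequence with these properties. Note that $\sqrt\psi\,n^{-1/3}\to0$.

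### A.1 Step 1: reduction to pure noise

**Lemma A.1.** Let $\phi$ be Lipschitz with $\int\phi\,\mathrm d\gamma_1=0$, let $u\in\mathbb R^n$ be deterministic, and let $H(w)=\sum_iu_i\phi(\langle w,x_i\rangle)$. For $0<\delta\le1$,

$$\mathbb E\sup_w|H(w)|\le C|u|\sqrt d,\qquad \mathbb E\sup_{|w-w'|\le\delta}|H(w)-H(w')|\le C\omega(\delta)|u|\sqrt d.$$

Consequently, w.h.p. all networks $g$ satisfy

$$|\langle\varepsilon,g\rangle_n|\le C\nu(g),\qquad \|g\|_1\le\|g\|_n+C\nu(g),\qquad \|g\|_n+\|\bar g\|_n\le C\sqrt\psi\,\nu(g).\tag{A.2}$$

For fixed $\delta$, w.h.p., whenever $g'$ is obtained from $g$ by moving each $w_j$ by at most $\delta$,

$$|\langle\varepsilon,g-g'\rangle_n|+|\langle\varepsilon,\bar g-\bar g'\rangle_n|\le C\omega(\delta)\nu(g).\tag{A.3}$$

*Proof.* The variable $\phi(\langle w,x\rangle)-\phi(\langle w',x\rangle)$ is centered and bounded by $C|\langle w-w',x\rangle|$. Hence $H(w)-H(w')$ is sub-Gaussian with constant $C|u||w-w'|$, and each $H(w)$ is sub-Gaussian with constant $C|u|$. Dudley's bound gives the two expectations.

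Both suprema are $C|u|$-Lipschitz in $X$, so the bounds also hold w.h.p. Apply them to the centered activations and to the $\bar\sigma_k$, with $u=\varepsilon$. Together with (A.1), this gives (A.3) and the first part of (A.2).

Symmetrization and contraction, followed by the first bound with random signs $u$, give $\mathbb E\sup_{\nu(g)\le1}(\|g\|_1-P_n|g|)\le C$. This supremum is $Cd^{-1/2}$-Lipschitz in $X$, which yields the second part of (A.2). The third follows from $\|X\|_{\rm op}\le2\sqrt n$. ∎

For a network $g$, let $g_k$ be its $k$-th component, and define

$$\mathcal L(g)=\|\varepsilon-g\|_n^2+\sum_k\lambda_k\nu(g_k).$$

By Assumption 3.2, $\|f_*-f_0\|_n=o(1)$ and $\nu(f_0)\to0$. Hence the training objective of $f$ is $\mathcal L(f-f_0)+o(1)$, and that of $f_0+g$ is $\mathcal L(g)+o(1)$. These errors are uniform as long as the objective is bounded.

Put $\hat g=\hat f-f_0$. Comparison with $f_0$ gives $\mathcal L(\hat g)\le\tau^2+o(1)$. With (A.2), we get a constant $M$, independent of the widths, such that w.h.p.

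$$\hat g\in\mathcal G_M,\qquad\|\hat g\|_n\le M,\qquad\mathcal R(\hat f)=\|\hat g\|_1+o(1).\tag{A.4}$$

Let $\hat b=\langle\varepsilon,\hat g\rangle_n/\tau$. Expanding the squares gives

$$\|\varepsilon-\hat g\|_n^2=(\tau-\hat b)^2+\|\hat g-\hat b\varepsilon/\tau\|_n^2+o(1).\tag{A.5}$$

### A.2 Step 2: the norm needed to fit noise

**Proposition A.2.**

1. Fix $M$. Uniformly over deterministic $u$ with $P_nu^4$ bounded,
$$\mathbb E\sup_{g\in\mathcal G_M}\big[\langle u,g\rangle_n-\|u\|_nQ(g)\big]\le M|P_nu|+o(1).$$
2. Fix one of the activations. W.h.p., for all $b\in[0,\tau]$ and $m'\ge1$, there is a network $g$ of width $m'$ with this activation such that
$$Q(g)\le b,\qquad\|\varepsilon-g\|_n^2\le(\tau-b)^2+Cb^2\psi/m'+o(1).$$

The supremum in part 1 is nonnegative, because $0\in\mathcal G_M$. In particular, $\hat b\le Q(\hat g)+o(1)$.

### A.3 Step 3: population size of a network that fits noise

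The next proposition produces the peaks. For a single component we only need the case $g'=0$.

**Proposition A.3.** For every $\kappa>0$ there is $c>0$ such that the following holds w.h.p. for any fixed $\alpha,A>0$. Let $g=g'+g''$, where $g'$ has at most $A\psi$ neurons and $g''$ has at most $\alpha\psi$ neurons. If $\langle\varepsilon,g''\rangle_n\ge\kappa\nu(g)$ and $\nu(g')\le c\nu(g)$, then

$$\mathbb P_x\big(|g(x)|\ge c\,\nu(g)/\sqrt\alpha\,\big)\ge c.$$

The following proposition produces the descents after the peaks.

**Proposition A.4.** For every $M$ there is $C$ with the following property. Fix $\delta>0$ and $\eta\ge0$ with $s=\mathbb P(|\varepsilon_1|\le\eta)>0$. W.h.p., every $g\in\mathcal G_M$ such that

$$\|g-b\varepsilon/\tau\|_n^2\le\delta\quad\text{and}\quad Q(g)-b\le\delta,\qquad\text{where } b=\langle\varepsilon,g\rangle_n/\tau,$$

satisfies $\|g\|_1\le C(\eta+\sqrt{\delta/s})$.

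### A.4 Step 4: completion of the proofs

*Proof of Theorem 3.5.* The network $g=f-f_0$ has at most $2\alpha\psi$ neurons, and

$$\|g\|_n^2+\lambda\nu(g)+\beta\le2\langle\varepsilon,g\rangle_n+o(1).$$

Thus w.h.p. $\langle\varepsilon,g\rangle_n\ge\lambda\nu(g)/2$, and $\nu(g)\ge c\beta$ by (A.2). Apply Proposition A.3 with $\kappa=\lambda/2$, and use $\|f_*-f_0\|_2\to0$. ∎

*Proof of Theorem 3.4.* Suppose first that $\lambda\ge\lambda_c$. From $\mathcal L(\hat g)\le\tau^2+o(1)$ and $\hat b\le Q(\hat g)+o(1)$ we obtain

$$\|\hat g\|_n^2+\lambda\nu(\hat g)\le2\tau\hat b+o(1)\le\lambda_c\nu(\hat g)+o(1).$$

So $\|\hat g\|_n=o(1)$. Then $\hat b=o(1)$, hence $\nu(\hat g)=o(1)$, and (A.2) gives $\|\hat g\|_1=o(1)$.

Now let $\lambda<\lambda_c$, and put $p=\lambda/E_\sigma$ and $b_*=\tau-p/2>0$. By passing to subsequences, we may assume $\alpha\to\alpha_\infty\in[0,\infty]$. Note that

$$(\tau-b)^2+pb=\tau^2-b_*^2+(b-b_*)^2.$$

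Compare $\hat f_m$ with $f_0+g$, where $g$ is given by Proposition A.2(2) with $m'=m-m_0$ and $b=b_*\alpha/(\alpha+C)$. If $\alpha_\infty=0$, take $g=0$ instead. This yields

$$\mathcal L(\hat g)\le\tau^2-b_*^2\frac{\alpha}{\alpha+C}+o(1).\tag{A.6}$$

*Lower bound in part 1.* There is nothing to prove if $\alpha_\infty\in\{0,\infty\}$. Otherwise, (A.6) lets us apply Theorem 3.5 with $\beta=c\min\{\alpha_\infty,1\}$.

*Upper bound in part 1.* We may assume $\alpha_\infty<\infty$. Write $\hat\nu=\nu(\hat g)\le M$. By (A.6) and (A.2),

$$\|\hat g\|_n^2+\lambda\hat\nu\le2\langle\varepsilon,\hat g\rangle_n+o(1)\le C\hat\nu+o(1),\qquad\text{so}\qquad\|\hat g\|_1\le C\sqrt{\hat\nu}+o(1).$$

Fix $\alpha'>\alpha_\infty$. For large $d$, the network $\hat g$ has at most $\alpha'\psi$ neurons. If $\hat\nu\ge\alpha'$, then $\langle\varepsilon,\hat g\rangle_n\ge\lambda\hat\nu/4$, and Proposition A.3 gives $\|\hat g\|_1\ge c\hat\nu/\sqrt{\alpha'}$. Comparing the two bounds on $\|\hat g\|_1$ shows that w.h.p. $\hat\nu\le C\alpha'$ in all cases. Therefore $\|\hat g\|_1\le C\sqrt{\alpha'}+o(1)$. Let $\alpha'\downarrow\alpha_\infty$.

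*Parts 2 and 3.* By (A.5) and (A.6),

$$(\hat b-b_*)^2+\|\hat g-\hat b\varepsilon/\tau\|_n^2+p\big(Q(\hat g)-\hat b\big)\le C\min\{1,1/\alpha\}+o(1).$$

Each term on the left is at least $-o(1)$. Both claims are trivial if $\alpha_\infty=0$. Otherwise, Proposition A.4 applies with any fixed $\delta>C/\alpha_\infty$, which proves part 2. Part 3 follows from (A.5) and $\tau-b_*=\tau\lambda/\lambda_c$. ∎

## Appendix B. Proof of Theorem 5.1

We first show that very narrow components do not help to fit noise, even in combination with wide ones.

**Lemma B.1.** Fix $M$. There is a function $\varrho$ with $\varrho(\eta)\to0$ as $\eta\to0$ such that the following holds w.h.p. for each fixed $\eta\in(0,1)$. If $g=g'+g''\in\mathcal G_M$, $\|g\|_n\le M$, and $g''$ has at most $\eta\psi$ neurons, then

$$\langle\varepsilon,g\rangle_n\le\tau Q(g')+\varrho(\eta).$$

*Proof.* Take an $\eta$-net of the sphere. A *list* $\mathbf w$ specifies an activation and a net point for each of $\lfloor\eta\psi\rfloor$ neurons. For large $d$ there are at most $\exp(2\eta n\log(3/\eta))$ lists. Let $\Phi_{\mathbf w}(\varepsilon)$ be the supremum of $\langle\varepsilon,g\rangle_n-\tau Q(g')$ over the networks in the statement whose part $g''$ rounds to $\mathbf w$.

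Let $v$ be the function $\bar g''$ with its directions rounded, and decompose

$$g=(g-\bar g)+\bar g'+(\bar g''-v)+v.$$

By (C.2), (C.3) and (A.3), w.h.p. the first three terms contribute at most $\tau Q(g')+C\omega(\eta)+o(1)$ to $\langle\varepsilon,g\rangle_n$, simultaneously for all lists.

Given $X$ and $\mathbf w$, the vector $v$ lies in a fixed subspace of dimension at most $\psi$, and $\|v\|_n\le C\sqrt\psi$ by (A.2). Therefore

$$\mathbb E_\varepsilon\sup_v|\langle\varepsilon,v\rangle_n|\le C\sqrt\psi\sqrt{\psi/n}\to0.$$

So, for $X$ in a set of probability tending to one and for every $\mathbf w$, we have $\Phi_{\mathbf w}(\varepsilon)\le C\omega(\eta)$ with conditional probability at least $3/4$.

Let $\varepsilon_i'=\varepsilon_i1\{|\varepsilon_i|\le R\}$ with $R=\eta^{-1/4}$. W.h.p. $\|\varepsilon-\varepsilon'\|_n\le C/R$. Given $X$, each $\Phi_{\mathbf w}$ is convex and $M/\sqrt n$-Lipschitz, because $\|g\|_n\le M$. Hence $\Phi_{\mathbf w}(\varepsilon')$ has conditional median at most $C\omega(\eta)+C/R$. By convex concentration, it exceeds this median by $z$ with probability at most $4\exp(-cnz^2/(RM)^2)$. A union bound over the lists proves the lemma with

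$$\varrho(\eta)=C\Big(\omega(\eta)+1/R+R\sqrt{\eta\log(3/\eta)}\Big).\qquad∎$$

*Proof of Theorem 5.1.* Put $p_k=\lambda_k/E_{\sigma_k}$ and $\alpha_k=tr^{k-1}$. We will choose $\tau\ge p_1>\dots>p_K$. By Proposition A.2(2), for every $k$ and $b\in[0,\tau]$,

$$\mathcal L(\hat g)=\|\varepsilon-\hat g\|_n^2+\sum_jp_jQ(\hat g_j)\le(\tau-b)^2+p_kb+Cb^2/\alpha_k+o(1).\tag{B.1}$$

Here $C$ does not depend on the $p_j$ or on $r$. Set $t_k=r^{1-k}/p_k$ and $t_k'=r^{1/2-k}$. These sizes interlace as required when $r$ is small. We write $\hat g_{<k}$, $\hat g_{\ge k}$ and so on for partial sums of components.

**Peaks.** At $t=t_k$ we have $\alpha_k=1/p_k$. Taking $b=\tau$ in (B.1) gives $\mathcal L(\hat g)\le Cp_k$ w.h.p. If $p_1$ is small enough, it follows that $\langle\varepsilon,\hat g\rangle_n\ge\tau^2/2$. Together with (A.2), we get

$$c\le\nu(\hat g)\le Cp_k/p_K,\qquad\nu(\hat g_{<k})\le Cp_k/p_{k-1}\quad(k\ge2).$$

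If $p_k/p_{k-1}$ is small, or if $k=1$, then (A.2) also gives

$$\langle\varepsilon,\hat g_{\ge k}\rangle_n\ge\tau^2/4\ge\kappa_k\nu(\hat g),\qquad\kappa_k=c\,p_K/p_k.$$

The number $\kappa_k$ depends only on the ratios $p_j/p_{j-1}$ with $j>k$. We can therefore choose $p_k/p_{k-1}$ successively for $k=K,K-1,\dots,2$, each so small that Proposition A.3 applies with $\kappa=\kappa_k$, $g'=\hat g_{<k}$ and $g''=\hat g_{\ge k}$.

The part $\hat g_{\ge k}$ has at most $3\psi/p_k$ neurons, and the constant in Proposition A.3 does not depend on $A$. Hence w.h.p. $\mathcal R(\hat f_{t_k})\ge h$ for all $k$, with $h>0$ independent of $r$. The $p_j$ are now fixed.

**Valleys.** At $t=t_k'$ with $k\ge1$, we have $\alpha_k=r^{-1/2}$, and $\hat g_{>k}$ has at most $3\sqrt r\,\psi$ neurons. Put $\varrho=\varrho(3\sqrt r)$. Lemma B.1 gives $Q(\hat g_{\le k})-\hat b\ge-\varrho/\tau$. Take $b=\tau-p_k/2$ in (B.1), which minimizes $(\tau-b)^2+p_kb$ over $\mathbb R$. By (A.5),

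$$\|\hat g-\hat b\varepsilon/\tau\|_n^2+p_k\big(Q(\hat g_{\le k})-\hat b\big)+p_KQ(\hat g_{>k})\le C\sqrt r+o(1).$$

So Proposition A.4 applies with $\delta=C(\sqrt r+\varrho)$. Choosing first $\eta$ and then $r$ small gives $\mathcal R(\hat f_{t_k'})\le h'$ w.h.p.

At $t=t_0'$, the whole network $\hat g$ has at most $3\sqrt r\,\psi$ neurons. Lemma B.1 and $\mathcal L(\hat g)\le\tau^2+o(1)$ give $\|\hat g\|_n^2+p_KQ(\hat g)\le2\varrho+o(1)$. Now (A.2) completes the proof. ∎

## Appendix C. Proof of Proposition A.2

### C.1 Orthogonal near-maximizers of the Gaussian field

For a polynomial $\xi(t)=\sum_{\ell\ge2}c_\ell^2t^\ell$, we use the following two results.

- **(F1)** (Chen and Sen, 2017, Theorem 1.) The variable $d^{-1/2}\max G$ converges in probability to a constant.
- **(F2)** (Huang and Sellke, 2023, Corollary 1.7 and the remark following it.) For every $\delta>0$ there is $c>0$ such that, w.h.p., there are $\lfloor e^{cd}\rfloor$ unit vectors with pairwise inner products in $[-\delta,\delta]$, each satisfying $G(w)\ge\max G-\delta\sqrt d$.

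For a $k$-frame $W$ with rows $w_j$, write $G(W)=k^{-1}\sum_jG(w_j)$.

**Lemma C.1.** The limit $E_\sigma$ exists and is positive. If $1\le k=o(d)$, then $\mathbb E\max_WG(W)=(E_\sigma+o(1))\sqrt d$.

*Proof.* We have $\mathbb E(G(w)-G(w'))^2\le\xi'(1)|w-w'|^2$, so the Sudakov–Fernique inequality gives $\mathbb E\max G\le\sqrt{\xi'(1)d}$. Apply this to the difference of two fields built from the same pure components. It shows that replacing the coefficients $c_\ell$ by $c_\ell'$ changes $d^{-1/2}\mathbb E\max_WG(W)$ by at most

$$\Big(\sum_{\ell\ge2}\ell(c_\ell-c_\ell')^2\Big)^{1/2}.\tag{C.1}$$

Since $\sum_\ell\ell c_\ell^2=\|\sigma'\|_2^2<\infty$, it suffices to treat polynomial $\xi$. The limit then exists by (F1) and Gaussian concentration. For positivity, Jensen's inequality bounds $\mathbb E\max G$ below by the expected maximum of one nonzero pure component. This is at least $c\sqrt d$ by Sudakov minoration.

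Take the vectors given by (F2), and let $V$ be any subspace of dimension less than $k$. Its unit ball is covered by $(3/\delta)^k=e^{o(d)}$ balls of radius $\delta$. So some $\lceil1/\delta\rceil$ of the vectors have their projections on $V$ in the same ball. Their average has squared norm at most $2\delta$. Hence each of them satisfies $|P_Vw|\le\sqrt{2\delta}+2\delta$.

Thus $V^\perp$ contains a unit vector within $C\sqrt\delta$ of a near-maximizer. By Dudley's bound and concentration, w.h.p. $G$ varies by at most $C\omega(C\sqrt\delta)\sqrt d$ over this distance. We build a frame one row at a time, with $V$ the span of the earlier rows, and then let $\delta\to0$. Concentration transfers the resulting lower bound to the expectation. The upper bound follows from $G(W)\le\max G$. ∎

### C.2 Comparison with the Gaussian field

For $u\in\mathbb R^n$, define

$$\Lambda_k(u)=\max_W\frac1k\sum_{j=1}^k\sum_{i=1}^nu_i\,\bar\sigma(\langle w_j,x_i\rangle),$$

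where $W$ ranges over $k$-frames. The rows of $W$ are orthonormal, so $\Lambda_k(u)$ is $C|u|/\sqrt k$-Lipschitz in $X$.

**Lemma C.2.** If $1\le k=o(d)$, then $\mathbb E\Lambda_k(u)=(E_\sigma\|u\|_n+o(1))\sqrt{nd}$, uniformly over $u$ with $P_nu^4$ bounded.

*Proof.* We use Gaussian interpolation with a Stein kernel, as in Nourdin et al. (2014) and Chernozhukov et al. (2015).

*Smoothing and discretization.* Fix $\delta\in(0,1/2)$ and put $\phi(t)=\mathbb E\bar\sigma(\sqrt{1-\delta^2}\,t+\delta Z)$ with $Z\sim\gamma_1$. Then $\phi$ is centered, and $\phi'$ and $\phi''$ are bounded.

Append an independent Gaussian coordinate to each $x_i$. Then $\phi(\langle w,x_i\rangle)$ is the conditional expectation of the $\bar\sigma$-neuron with direction $(\sqrt{1-\delta^2}w,\delta)$. This direction is within $2\delta$ of $(w,0)$. By Lemma A.1 in dimension $d+1$, replacing $\bar\sigma$ by $\phi$ changes $\mathbb E\Lambda_k(u)$ by at most $C\omega(2\delta)\sqrt{nd}$.

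The Hermite coefficients of $\phi$ are $c_\ell(1-\delta^2)^{\ell/2}$ for $\ell\ge2$. By (C.1), the corresponding change for the Gaussian field also vanishes as $\delta\to0$. Let $G_\phi$ be the field associated with $\phi$.

Restrict both maxima to a $\delta$-net of the frames in operator norm. This costs $C\omega(\delta)\sqrt{nd}$, with $C$ independent of $\delta$. The logarithm of the size of the net is at most $B=kd\log(3/\delta)$. In the rest of the proof, constants may depend on $\delta$.

*The Stein kernel.* Let $\chi(t)=\int_0^1\mathbb E\phi'(st+\sqrt{1-s^2}Z)\,\mathrm ds$. Then $\chi$ and $\chi'$ are bounded, and $\mathbb E[\phi(Z)\Psi(Z)]=\mathbb E[\chi(Z)\Psi'(Z)]$ for smooth $\Psi$ with bounded derivative. Put $H_W=k^{-1}\sum_{i,j}u_i\phi(\langle w_j,x_i\rangle)$. Applying this identity along each direction $w_j$ gives

$$\mathbb E[H_W\Psi(H)]=\sum_{W'}\mathbb E[\Gamma_{WW'}\,\partial_{W'}\Psi(H)],\qquad \Gamma_{WW'}=\frac1{k^2}\sum_iu_i^2\,\chi(Wx_i)^\top WW'^\top\phi'(W'x_i).$$

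In particular, $\mathbb E\Gamma$ is the covariance matrix of $H$, which equals that of $|u|G_\phi$.

The gradient of $\Gamma_{WW'}$ in $x_i$ has norm at most $Cu_i^2k^{-3/2}$. So $\Gamma_{WW'}$ is $C\sqrt n\,k^{-3/2}$-Lipschitz in $X$, and

$$D:=\mathbb E\max_{W,W'}|\Gamma_{WW'}-\mathbb E\Gamma_{WW'}|\le C\sqrt{nB}\,k^{-3/2}.$$

*Interpolation.* The function $F(z)=\theta^{-1}\log\sum_We^{\theta z_W}$ is within $B/\theta$ of the maximum. The absolute values of its second derivatives sum to at most $2\theta$. With $G_\phi$ independent of $H$,

$$\frac{\mathrm d}{\mathrm dt}\mathbb EF\big(\sqrt tH+\sqrt{1-t}\,|u|G_\phi\big)=\frac12\sum_{W,W'}\mathbb E\big[(\Gamma_{WW'}-\mathbb E\Gamma_{WW'})\,\partial_W\partial_{W'}F\big].$$

The two expected maxima therefore differ by at most

$$\inf_{\theta>0}(B/\theta+\theta D)=2\sqrt{BD}\le C\sqrt{nd}\,\psi^{-1/4}=o(\sqrt{nd}).$$

Apply Lemma C.1 and let $\delta\to0$. ∎

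### C.3 Completion of the proof

*Part 1.* By Lemma C.2 and concentration, $\Lambda_1(\pm u)/\sqrt{nd}-E_\sigma\|u\|_n\to0$ in $L^1$ for each activation. Hence

$$\mathbb E\sup_{\nu(g)\le M}\big[\langle u,\bar g\rangle_n-\|u\|_nQ(g)\big]\to0.\tag{C.2}$$

Next, $g-\bar g=\mathbb Eg+\langle v,\cdot\rangle$ with $v=\mathbb E[g(x)x]$. For $g\in\mathcal G_M$ we have $|\mathbb Eg|\le M$ and $\|g\|_2\le CM\sqrt\psi$. Truncating $\langle v/|v|,x\rangle$ at level $\psi^{1/4}$ gives

$$|v|\le\psi^{1/4}\|g\|_1+\|g\|_2\big(\mathbb E[Z^21\{|Z|>\psi^{1/4}\}]\big)^{1/2}\le M\psi^{1/4}+o(1).$$

Since $\mathbb E|X^\top u|/n\le\|u\|_n/\sqrt\psi$, we obtain

$$\mathbb E\sup_{g\in\mathcal G_M}|\langle u,g-\bar g\rangle_n|\le M|P_nu|+o(1).\tag{C.3}$$

Adding (C.2) and (C.3) proves part 1.

*Part 2.* Let $\mathcal K\subset\mathbb R^n$ be the convex hull of the vectors $\pm\sqrt\psi\,\sigma(Xw)/E_\sigma$, $w\in\mathbb S^{d-1}$. The $\|\cdot\|_n$-distance from $\varepsilon/\tau$ to $\mathcal K$ is

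$$\sup_{\|u\|_n\le1}\Big[\frac{\langle u,\varepsilon\rangle_n}\tau-\frac{\sqrt\psi}{E_\sigma}\max_w|\langle u,\sigma(Xw)\rangle_n|\Big].\tag{C.4}$$

We show that it is $o(1)$. Take $k=\lceil\sqrt n\,\rceil$, so that $\psi\ll k\ll d$. Average the neurons of a frame attaining $\Lambda_k(u)$, and subtract the average over a frame attaining $\Lambda_k(-u)$. The constant part of $\sigma$ cancels. The average row of a frame has norm $k^{-1/2}$, and $\|X\|_{\rm op}\le2\sqrt n$ w.h.p. Therefore

$$\sqrt\psi\max_w|\langle u,\sigma(Xw)\rangle_n|\ge\frac{\Lambda_k(u)+\Lambda_k(-u)}{2\sqrt{nd}}-C\sqrt{\psi/k}.\tag{C.5}$$

For fixed $u$ in the unit ball, $\Lambda_k(u)$ deviates from its mean by $\eta\sqrt{nd}$ with probability at most $2e^{-c\eta^2kd}$. Since $kd\gg n$, we can take a union bound over a net of the ball of any fixed precision.

The map $u\mapsto\Lambda_k(u)$ is sublinear. Using a $1/2$-net and Lemma A.1, we find that w.h.p. $\Lambda_k(u)\le C\|u\|_n\sqrt{nd}$ for all $u$. So $\Lambda_k/\sqrt{nd}$ and its mean are both $C$-Lipschitz in $u$. Finer nets now give

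$$\sup_{\|u\|_n\le1}|\Lambda_k(u)-\mathbb E\Lambda_k(u)|=o(\sqrt{nd}).\tag{C.6}$$

Fix $R$, and let $u_i'=u_i1\{|u_i|\le R\}$. The omitted coordinates add an independent centered process, so Jensen's inequality and Lemma C.2 give

$$\mathbb E\Lambda_k(\pm u)\ge\mathbb E\Lambda_k(\pm u')=(E_\sigma\|u'\|_n+o(1))\sqrt{nd}.$$

At most $n/R^2$ coordinates are omitted. By Hölder's inequality and (A.1),

$$\langle u,\varepsilon\rangle_n\le\tau\|u'\|_n+CR^{-1/2}+o(1).$$

Together with (C.5) and (C.6), these two bounds show that (C.4) is at most $CR^{-1/2}+o(1)$ for every $R$.

Hence some $g_\infty\in\mathcal K$ satisfies $\|g_\infty-\varepsilon/\tau\|_n=o(1)$. Write $g_\infty$ as the mean of a random generator of $\mathcal K$, and let $g$ be $b$ times the average of $m'$ independent copies. Then $Q(g)=b$. Each generator has squared norm at most $C\psi$, so the expectation of $\|\varepsilon-g\|_n^2$ over the sampling is at most

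$$\|\varepsilon-bg_\infty\|_n^2+Cb^2\psi/m'=(\tau-b)^2+Cb^2\psi/m'+o(1).$$

Some realization is at least this good. ∎

## Appendix D. Proof of Proposition A.3

We condition on $\varepsilon$ and normalize $\nu(g)=1$. In this section $m=\lfloor\alpha\psi\rfloor$ and $q=m+\lfloor A\psi\rfloor$. Constants may depend on $\kappa$, but not on $\alpha$ or $A$.

The idea is the following. Seen through the first layer of $g''$, a training input is a Gaussian vector displaced by $O(\sqrt\alpha)$, and this displacement changes the output by order one. Rescaled to size one, it changes the output by order $1/\sqrt\alpha$. After a little smoothing, a displacement of size one can be absorbed into the Gaussian measure.

**Step 1: reduction to a fixed shape.** Choose an orthonormal family of $q$ vectors whose span contains all directions of $g$, and whose first $m$ members span a space containing the directions of $g''$. In these coordinates, $g$ becomes a *shape*

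$$F(z)=F'(z)+F''(z)=\sum_ja_j\sigma_{(j)}(\langle v_j,z\rangle),\qquad z\in\mathbb R^q,\quad|v_j|=1,\quad\sum_j|a_j|=\sqrt\psi.$$

The primes label the two parts, and $F''$ depends only on the first $m$ coordinates.

Round the $a_j$ and $v_j$ to precision $n^{-3}$, preserving these constraints. This changes both parts by $o(1)$ in $\|\cdot\|_n$ and in $\|\cdot\|_1$. There are $\exp(O(q^2\log n))=e^{o(d)}$ rounded shapes, by Assumption 3.2.

Fix $\delta\in(0,1/2)$ such that $C\omega(2\delta)\le\kappa/8$, where $C$ is the constant of (A.3). For a rounded shape $F$, let $\Omega_F$ be the event that (A.2) holds, that (A.3) holds at distance $2\delta$, and that some $m$-frame $U$ satisfies $\langle\varepsilon,F''(U\cdot)\rangle_n\ge3\kappa/4$.

W.h.p., no event $\Omega_F$ of probability below $e^{-d}$ occurs. It therefore suffices to prove that, for large $d$ and small $\nu(F')$,

$$\mathbb P(\Omega_F)\ge e^{-d}\quad\Longrightarrow\quad\gamma_q\big(|F|\ge c/\sqrt\alpha\,\big)\ge c.\tag{D.1}$$

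All error terms below are uniform in $F$. Let $P$ be the projection onto the first $m$ coordinates. After a rotation of $\mathbb R^m$, we may assume that $\sum_j|a_j|(Pv_j)(Pv_j)^\top$ is diagonal, with entries $s_1\ge\dots\ge s_m$. Their sum is at most $\sqrt\psi$.

**Step 2: coupling with a Gaussian vector.** Draw $X$ conditionally on $\Omega_F$, and select $U=U(X)$ measurably. Let $\Xi$ be an independent $m\times d$ standard Gaussian matrix. Put $\tilde U=U+\delta\Xi/\sqrt d$, and let $\bar U$ be the Gram–Schmidt orthonormalization of its rows.

The expected Frobenius norm of $\tilde U\tilde U^\top-(1+\delta^2)I$ is $O(m/\sqrt d)=o(1)$. The standard perturbation bound for the Cholesky factor then gives $\|\bar U-\tilde U/\sqrt{1+\delta^2}\|_{\rm op}=o(1)$. So w.h.p. $\|\bar U-U\|_{\rm op}\le2\delta$. Let $I$ be an independent uniform index in $\{1,\dots,n\}$, and put $Y=\bar Ux_I$. By (A.2) and (A.3), for large $d$,

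$$\mathbb E[\varepsilon_IF''(Y)]\ge\kappa/2.\tag{D.2}$$

For $k\le m$, let $\tilde U_k$ consist of the first $k$ rows of $\tilde U$. Compare the law of $(X,\tilde U_k)$ with the reference law under which $X$ is unconditioned and $\tilde U_k$ is an independent matrix of $\mathrm N(0,\delta^2/d)$ entries. The relative entropy is at most $d+kd/(2\delta^2)\le kd/\delta^2$.

The first $k$ rows of $\bar U$ are a function of $\tilde U_k$. Under the reference law, they map $x_1,\dots,x_n$ to independent $\gamma_k$ vectors. Let $\pi_{i,k}$ be the law of $(Y_1,\dots,Y_k)$ given $I=i$. Data processing and superadditivity of relative entropy give

$$\frac1n\sum_{i=1}^n\mathrm{KL}(\pi_{i,k}\,\|\,\gamma_k)\le\frac{k}{\delta^2\psi}.$$

Given $I$, transport the coordinates of $Y$ one at a time: map the conditional law of $Y_k$ given $Y_1,\dots,Y_{k-1}$ monotonically to $\gamma_1$. This is the Knothe coupling. It produces $Z\sim\gamma_m$, independent of $I$.

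The one-dimensional transport inequality of Talagrand (1996) bounds each mean squared displacement by twice the conditional relative entropy. By the chain rule, $\Delta=Y-Z$ satisfies

$$\sum_{l\le k}\mathbb E\Delta_l^2\le\frac{2k}{\delta^2\psi}\qquad\text{for all }k\le m.\tag{D.3}$$

Extend $Z$ to $\mathbb R^q$ by independent Gaussian coordinates, and extend $\Delta$ by zeros. Put $D_j=\langle v_j,\Delta\rangle$. Summation by parts in (D.3), followed by the Cauchy–Schwarz inequality, gives

$$\sum_j|a_j|\,\mathbb ED_j^2=\sum_ks_k\,\mathbb E\Delta_k^2\le\frac C{\sqrt\psi},\qquad\sum_j|a_j|\,\|D_j\|_{L^2}\le C.\tag{D.4}$$

**Step 3: linearization.** Let $Z^*\sim\gamma_q$ be jointly distributed with $\Delta$ in an arbitrary way, and define

$$T(Z^*)=\sum_ja_j\,\dot\sigma_{(j)}(\langle v_j,Z^*\rangle)\,D_j,$$

where $\dot\sigma$ is the almost everywhere derivative. By (D.4), $\|T(Z^*)\|_{L^2}\le C$. We claim that, for fixed $s>0$,

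$$F(Z^*+s\Delta)-F(Z^*)-sT(Z^*)\quad\text{is bounded in }L^2\text{ and tends to }0\text{ in }L^1.\tag{D.5}$$

Boundedness follows from (D.4) and the Lipschitz property. For convergence, put

$$\vartheta_h(z)=\max_{k\le K}\ \sup_{0<|t|\le h}\Big|\frac{\sigma_k(z+t)-\sigma_k(z)}t-\dot\sigma_k(z)\Big|.$$

By dominated convergence, $\|\vartheta_h\|_2\to0$ as $h\to0$. The linearization error of neuron $j$ is at most

$$s|D_j|\,\vartheta_h(\langle v_j,Z^*\rangle)+Cs^2D_j^2/h.$$

By (D.4), the total $L^1$ error is at most $Cs\|\vartheta_h\|_2+Cs^2/(h\sqrt\psi)$. Taking $h=\psi^{-1/4}$ proves (D.5). The same argument applies to $F''$, with the corresponding partial sum $T''$.

Since $Z$ is independent of $I$, we have $\mathbb E[\varepsilon_IF''(Z)]=O(\sqrt\psi\,n^{-1/3})=o(1)$. Hölder's inequality and (A.1) give

$$\mathbb E|\varepsilon_IV|\le C\|V\|_{L^1}^{1/2}\|V\|_{L^2}^{1/2}$$

for every random variable $V$. Applied to the remainder in (D.5), this turns (D.2) into $\mathbb E[\varepsilon_IT''(Z)]\ge\kappa/2-o(1)$. Applied to $T''(Z)$, it then gives $\|T''(Z)\|_{L^1}\ge\kappa_1$ for a constant $\kappa_1>0$.

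**Step 4: return to the Gaussian measure.** Let $Z^\rho=\sqrt{1-\rho^2}\,Z+\rho\tilde Z$, where $\tilde Z\sim\gamma_q$ is independent of everything else. By (D.4) and the Cauchy–Schwarz inequality,

$$\|T(Z^\rho)-T''(Z)\|_{L^1}\le C\max_{k\le K}\|\dot\sigma_k(Z_1^\rho)-\dot\sigma_k(Z_1)\|_{L^2}+C\sqrt{\nu(F')}.$$

The first term tends to zero with $\rho$, by continuity of the Ornstein–Uhlenbeck semigroup in $L^2$. Fix $\rho>0$ and the upper bound on $\nu(F')$ so that the right side is at most $\kappa_1/2$. The Paley–Zygmund inequality then gives

$$\mathbb P\big(|T(Z^\rho)|\ge\kappa_1/4\big)\ge\kappa_2$$

for a constant $\kappa_2>0$.

Take $s=1/\sqrt\alpha$, put $Y^*=Z^\rho+s\Delta$, and let $\mathcal B=\{z:|F(z)|\ge s\kappa_1/16\}$. By (D.5), for large $d$ we have $|F(Y^*)-F(Z^\rho)|\ge s\kappa_1/8$ with probability at least $\kappa_2/2$. Hence

$$\mathbb P(Y^*\in\mathcal B)+\gamma_q(\mathcal B)\ge\kappa_2/2.$$

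Given $(Z,\Delta)$, the vectors $Y^*$ and $Z^\rho$ are Gaussian with covariance $\rho^2I$, and their means differ by $s\Delta$. Convexity of relative entropy and (D.3) give

$$\mathrm{KL}\big(\mathrm{law}(Y^*)\,\|\,\gamma_q\big)\le\frac{s^2\,\mathbb E|\Delta|^2}{2\rho^2}\le\frac1{\delta^2\rho^2}.$$

It follows that

$$\mathbb P(Y^*\in\mathcal B)\le\frac{\delta^{-2}\rho^{-2}+\log2}{\log(1/\gamma_q(\mathcal B))}.$$

So $\gamma_q(\mathcal B)$ is bounded below by a constant that does not depend on $\alpha$ or $A$. This proves (D.1). ∎

## Appendix E. Proof of Proposition A.4

We use the inputs with nearly clean labels as a test sample. Choose $\eta_0>0$ with $\mathbb P(|\varepsilon_1|>\eta_0)>0$. Since $\|g\|_1\le M$, we may assume $\eta\le\eta_0$.

Condition on $\varepsilon$, and let $S=\{i:|\varepsilon_i|\le\eta\}$. Then $|S|/n=s+o(1)$. Let $u$ be the orthogonal projection of $\varepsilon$ onto the vectors that vanish on $S$ and sum to zero. The difference $\varepsilon-u$ equals $\varepsilon$ on $S$. On $S^c$ it equals the average of $\varepsilon$ over $S^c$, which is $O(s\eta)+o(1)$ by (A.1). Hence

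$$\|\varepsilon-u\|_n^2\le Cs\eta^2+o(1).$$

Let $g$ satisfy the hypotheses. By (A.2), $|b|\le C$, and so

$$\langle\varepsilon-u,g\rangle_n=\frac b\tau\|\varepsilon-u\|_n^2+\langle\varepsilon-u,\,g-b\varepsilon/\tau\rangle_n\le C(s\eta^2+\delta).$$

With $\delta'=C(s\eta^2+\delta)$, it follows that $g$ belongs to

$$\mathcal T=\{g\in\mathcal G_M:\ \tau Q(g)-\langle u,g\rangle_n\le\delta'\}.$$

This class does not depend on the inputs $(x_i)_{i\in S}$. We bound its Rademacher complexity on those inputs.

Let $\zeta$ consist of independent random signs on $S$ and zeros elsewhere, and put $\theta=\sqrt{\delta'/s}$. The supports of $u$ and $\zeta$ are disjoint, so $\|u+\theta\zeta\|_n\le\tau+\theta^2s/(2\tau)+o(1)$. For $g\in\mathcal T$ we therefore have

$$\theta\langle\zeta,g\rangle_n\le\big[\langle u+\theta\zeta,g\rangle_n-\|u+\theta\zeta\|_nQ(g)\big]+C\theta^2s+\delta'+o(1).$$

By Proposition A.2(1), the supremum of the bracket over $\mathcal G_M$ tends to zero in $L^1$. Thus

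$$\mathbb E\Big[\sup_{g\in\mathcal T}\langle\zeta,g\rangle_n\ \Big|\ (x_i)_{i\notin S}\Big]\le C\sqrt{s\delta'}+o(1).$$

Symmetrization and contraction on the sample $S$ now bound the conditional expectation of

$$\sup_{g\in\mathcal T}\Big(\|g\|_1-\frac1{|S|}\sum_{i\in S}|g(x_i)|\Big)$$

by $C\sqrt{\delta'/s}+o(1)$. This supremum is Lipschitz in $(x_i)_{i\in S}$ with constant $C\sqrt{\psi/|S|}\to0$, so the same bound holds w.h.p.

Finally, the first hypothesis on $g$ gives

$$\frac1{|S|}\sum_{i\in S}|g(x_i)|\le C\eta+\sqrt{\delta/s}+o(1).$$

Adding the last two bounds yields $\|g\|_1\le C(\eta+\sqrt{\delta/s})$. ∎
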